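\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\nb}{\bar{\mathbf{n}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbbm{1}}
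\newcommand{\hgt}{\mathrm{ht}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title{Geometric summation formulae for all isotropic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poisson summation formula with geometric boundary terms for the zero locus of any nondegenerate isotropic quadratic form in $n\ge 3$ variables, over any global field of characteristic not $2$. This extends a theorem of Hsu on split forms with $n$ even. When $n$ is odd, the boundary terms live on a family of quadrics in $n-1$ variables, indexed by the quadratic Hecke characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a global field of characteristic not $2$, with adele ring $\A$, and fix a nontrivial character $\psi$ of $E\backslash\A$. Let $(V,Q)$ be a nondegenerate quadratic space over $E$ of dimension $n\ge3$, and put $\langle x,y\rangle:=Q(x+y)-Q(x)-Q(y)$. Denote by $X=X_V$ the cone $Q=0$, and put $X^\circ:=X-\{0\}$. We assume that $V$ is isotropic, since otherwise $X^\circ(\A)$ is empty. Write
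\[
V=V'\oplus\HH,\qquad Q(\eta,x_1,x_2)=Q(\eta)+x_1x_2,\qquad e:=(0,0,1),
\]
and set
\[
j:=\begin{cases}1&\text{if $n$ is even,}\\ 2&\text{if $n$ is odd,}\end{cases}
\qquad\qquad \lambda:=\lceil n/2\rceil-2 .
\]

Let $F$ be a completion of $E$. Let $\gamma_V=\gamma(Q)$ be the Weil index and $\chi_V(t):=\gamma(tQ)/\gamma(Q)$. For even $n$, this is the discriminant character. The Fourier transform on $X(F)$ is
\begin{equation}\label{eq:FX}
\cF_X(f)(x):=\gamma_V|j|^{1/2}\int_F\chi_V(u^j)|u|^{j(1-n/2)}\psi(ju)\left(\int_{X^\circ(F)}f(y)\psi\big(u^{-j}\langle x,y\rangle\big)\,d\mu(y)\right)du .
\end{equation}
Here $\mu$ is the Leray measure, and for $n\le4$ the outer integral is taken with a smooth cutoff. The Schwartz space is
\begin{equation}\label{eq:SX}
\cS(X(F)):=\cS(V(F))|_{X^\circ(F)}+\cF_X\big(\cS(V(F))|_{X^\circ(F)}\big).
\end{equation}
We show in \S\ref{sec:X} that $\cF_X$ is a unitary automorphism of $\cS(X(F))$. At almost all places it fixes the basic function
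\begin{equation}\label{eq:basic}
b_V(x):=\sum_{i\ge0}\chi_V(\varpi^{ji})\,q^{ji\lambda}\,\one_{V(\OO)}(\varpi^{-ji}x),
\end{equation}
so it acts on the restricted tensor product $\cS(X(\A))$. Our starting point is the following result.

\begin{thm}[{Hsu \cite[Theorem 1.2]{Hsu}}]\label{thm:Hsu}
Suppose that $E$ is a number field and $V$ is split of even dimension $n\ge4$. There is an explicit functional $B$ on $\cS(X(\A))$ such that $\sum_{\xi\in X^\circ(E)}f(\xi)+B(f)$ is unchanged when $f$ is replaced by $\cF_X(f)$. It is built from iterated germs of $f$ at the origin, and from their sums over the split cones in $n-2,n-4,\dots,2$ variables.
\end{thm}

The function field analogue is due to Gurevich and Kazhdan \cite{GK:auto}. For all forms of even dimension over number fields, Getz \cite{Getz} proved a formula whose terms are functionals of an auxiliary function in $\cS(V(\A)\oplus\A^2)$. Hsu shows that for split forms they depend only on the associated function on the cone. For split forms of odd dimension, the general theory of Braverman--Kazhdan spaces gives a summation formula whose boundary terms are unevaluated residues of Eisenstein series \cite[Theorem 1.6]{Hsu:asymp}. The geometric formulae just cited all use the minimal representation of the even orthogonal group of $V\oplus\HH$, which is not available when $n$ is odd. The present paper removes the restrictions on the parity of $n$ and on the Witt index.

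To state the result we need two kinds of boundary maps. Let $\mathfrak B(V)$ be the following family of quadratic spaces of even dimension $2\lambda+2$:
\[
\mathfrak B(V):=\begin{cases}\{V'\}&\text{if $n$ is even,}\\ \{V'\oplus\langle-a\rangle: a\in E^\times/E^{\times2}\}&\text{if $n$ is odd.}\end{cases}
\]
For odd $n$, the map $W\mapsto\chi_W$ is a bijection from $\mathfrak B(V)$ to the quadratic Hecke characters. (Throughout, the trivial character counts as quadratic.) For isotropic $W\in\mathfrak B(V)$ we define $d_W:\cS(X_V(\A))\to\cS(X_W(\A))$ place by place. If $n$ is even and $\eta\in X_W^\circ(F)$, then
\begin{equation}\label{eq:deven}
d_Wf(\eta):=\lim_{t\to0}\chi_W(t)|t|^{\lambda}\int_Ff(t\eta,0,tz)\psi(z)\,dz .
\end{equation}
If $n$ is odd and $(\eta,y)\in X_W^\circ(F)$ with $y\ne0$, then
\begin{equation}\label{eq:dodd}
d_Wf(\eta,y):=\gamma_W^{-1}|2Q(\eta)|^{1/2}\lim_{t\to0}\chi_W(t)|t|^{\lambda}\int_{V'(F)}f(tz,t,-tQ(z))\psi(-\langle z,\eta\rangle)\,dz,
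\end{equation}
and $d_Wf$ extends by continuity to $y=0$. The space $\cS(X_\HH)$, needed when $\dim W=2$, is defined in \S\ref{sec:X}.

The second kind of boundary map records the asymptotics of $f$ along a single line. Let $\kappa$ be the residue at $s=1$ of the completed zeta function of $E$. For a quadratic Hecke character $\chi$ put
\[
c_e(f;\chi,s_0):=-\frac1\kappa\Res_{s=s_0}\int_{\A^\times}f(te)\chi(t)|t|^s\,d^\times t .
\]
The integral is a product of two Hecke $L$-functions and finitely many entire local factors (\S\ref{sec:proof}).

We now define functionals $\Theta_V$ by induction on the dimension. For the hyperbolic plane, with $e=(0,1)$ and $e'=(1,0)$, let
\[
\Theta_\HH(f):=\sum_{\xi\in X_\HH^\circ(E)}f(\xi)+c_e(f;1,-1)+c_{e'}(f;1,-1).
\]
For $n\ge3$ let
\begin{equation}\label{eq:Theta}
\Theta_V(f):=\sum_{\xi\in X^\circ(E)}f(\xi)+c_e(f;1,0)+\frac1j\sum_{\substack{W\in\mathfrak B(V)\\ \text{isotropic}}}\Theta_W(d_Wf)+\sum_{\substack{W\in\mathfrak B(V)\\ \text{anisotropic}}}c_e(f;\chi_W,\lambda).
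\end{equation}

\begin{thm}\label{thm:main}
Let $V$ be any nondegenerate isotropic quadratic space of dimension $n\ge3$ over $E$, and let $f\in\cS(X(\A))$. Then all sums in \eqref{eq:Theta} converge absolutely, only finitely many $W$ contribute, and
\[
\Theta_V(f)=\Theta_V(\cF_X(f)).
\]
The functional $\Theta_V$ does not depend on the hyperbolic planes chosen in its definition. If $f=\otimes f_v$ and some $f_v$ vanishes near the origin, then every term of \eqref{eq:Theta} after the first sum is zero.
\end{thm}

\begin{rem}
In the setting of Theorem \ref{thm:Hsu}, our Schwartz space and Fourier transform are those of \cite{Hsu}, by Proposition \ref{prop:FX} below and \cite[Propositions 5.2 and 6.3]{Hsu}. The powers of the discriminant in Hsu's formula are absorbed in our normalization of $d_W$, and the terms $c_2$ and $a_2$ there become the single residue $c_e(\,\cdot\,;1,0)$ on $X_{\HH^2}$. For even $n$ the kernel \eqref{eq:FX} goes back to \cite{KM,GK:cone,GHL}. For split $V$ of odd dimension $n\ge5$, it has the shape of the formula of \cite{GHL} for the Braverman--Kazhdan transform \cite{BK}. We do not use this comparison and have not matched the normalizations.
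\end{rem}

When $n$ is odd, each $\eta\in V'(E)$ with $Q(\eta)\neq0$ lies under exactly two points $(\eta,\pm y)$ of exactly one cone $X_W$. The boundary terms therefore contain a sum over \emph{all} anisotropic rational vectors of $V'$. A related phenomenon was found by Tran \cite{Tran}, whose secondary term for the number of integral zeros of a form in an odd number of variables involves a form in one more variable.

As in \cite{Hsu}, the theorem evaluates residues of Eisenstein series. For a unitary Hecke character $\chi$ and $\mathrm{Re}(s)$ large, put
\[
\mathrm{Eis}(f,s,\chi):=\sum_{\xi\in X^\circ(E)/E^\times}\int_{\A^\times}f(t\xi)\chi(t)|t|^s\,d^\times t .
\]

\begin{cor}\label{cor:Eis}
Suppose that $E$ is a number field and $n\ge5$. Then $\mathrm{Eis}(f,s,\chi)$ continues meromorphically to $\CC$. We have $\Res_{s=0}\mathrm{Eis}(f,s,1)=-\kappa\,c_e(f;1,0)$, and for $W\in\mathfrak B(V)$,
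\[
\Res_{s=\lambda}\mathrm{Eis}(f,s,\chi_W)=-\kappa\begin{cases}j^{-1}\Theta_W(d_Wf)&\text{if $W$ is isotropic,}\\ c_e(f;\chi_W,\lambda)&\text{otherwise.}\end{cases}
\]
\end{cor}

Our proof follows the strategy of Getz \cite{Getz}: we integrate a theta function against a Poisson sum over the plane, and induct on the Witt index. For odd $n$ the plane must be replaced by its metaplectic cover $Y$, and the main new ingredient is a summation formula on $Y$ whose boundary terms are unary theta functions (Theorem \ref{thm:PSY}). Passing to functions on the cone is done by direct local computation, without the structure theory of minimal representations.

Conventions are fixed in \S\ref{sec:prelim}. The local theory on $Y$ is developed in \S\ref{sec:Y} and transferred to $X$ in \S\ref{sec:X}. In \S\ref{sec:global} we prove the summation formula on $Y$ and integrate it against theta functions. Theorem \ref{thm:main} and Corollary \ref{cor:Eis} are proved in \S\ref{sec:proof}.

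\section{Preliminaries}\label{sec:prelim}

Let $F$ be a local field of characteristic not $2$, with normalized absolute value $|\cdot|$ and Hilbert symbol $(\cdot,\cdot)$. We have $[F^\times:F^{\times2}]=4/|2|$. In the nonarchimedean case $\OO,\varpi,q$ have their usual meaning. On $F^m$ we use the maximum norm, or the $[F:\RR]$-th power of the Euclidean norm.

\subsection{Measure}
Measures on $F$ and on quadratic spaces are self-dual with respect to $\psi$ and $\langle\cdot,\cdot\rangle$. We put $\hat\phi(y):=\int_F\phi(x)\psi(xy)dx$ and $d^\times t:=\zeta(1)|t|^{-1}dt$, where $\zeta$ is the local zeta function. Let $G:=\mathrm{SL}_2$, with upper unipotent subgroup $N$ and standard maximal compact subgroup $K$. In Iwasawa coordinates $dg=db\,|t|^{-2}d^\times t\,dk$, where $K$ has volume $1$.

For $n\ge3$ the Leray measure $d\mu=|dy/dQ|$ on $X^\circ(F)$ satisfies $d\mu(ty)=|t|^{n-2}d\mu(y)$. By Weil \cite{Weil65},
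\begin{equation}\label{eq:Leray}
\int_F\left(\int_{V(F)}\phi(y)\psi(bQ(y))\,dy\right)db=\int_{X^\circ(F)}\phi\,d\mu\qquad(\phi\in\cS(V(F))),
\end{equation}
and the integrals over $F$ and $X^\circ(F)$ converge absolutely.

We fix a real function $\sigma\in C_c^\infty(F)$ of integral $1$, and use $\nu(u):=\int_F\sigma(z)\psi(juz)dz$ as a cutoff. Thus $\nu\in\cS(F)$ and $\nu(0)=1$.

\subsection{Schwartz spaces}
The symbol $\hat\otimes$ denotes the algebraic tensor product at nonarchimedean places, and the completed projective tensor product at archimedean places. Adelic spaces are restricted tensor products, completed over the archimedean places. An element of a completed tensor product of Fr\'echet spaces is an absolutely convergent sum of pure tensors, and all our archimedean estimates are by continuous seminorms. We therefore write proofs for pure tensors only.

\subsection{Tate integrals}
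Put $Z(\phi,s,\chi):=\int\phi(t)\chi(t)|t|^sd^\times t$. Locally, $Z(\phi,s,\chi)/L(s,\chi)$ is entire. For $\chi=1$ its value at $s=0$ is $\rho\,\phi(0)$, with a constant $\rho=\rho_v$. Globally, for quadratic $\chi$,
\begin{equation}\label{eq:Tate}
Z(\hat\phi,s,\chi)=Z(\phi,1-s,\chi),\qquad \Res_{s=0}Z(\phi,s,1)=-\kappa\,\phi(0).
\end{equation}
In particular $\Res_{s=0}\zeta(s)\prod_v\rho_v=-\kappa$. For quadratic $\chi$, the completed $L$-function $L(s,\chi)$ has no real poles except for simple ones at $0$ and $1$ when $\chi=1$. We write $\CT$ for the constant term of a Laurent expansion.

\subsection{The Weil representation}
We recall some standard facts \cite{Weil64}. The Weil index $\gamma_a$ of $\langle a\rangle:=(F,au^2)$ is defined by the identity of distributions
\begin{equation}\label{eq:Gauss}
\int_F\psi(au^2+uz)\,du=\gamma_a|2a|^{-1/2}\psi(-z^2/4a).
\end{equation}
It depends only on the square class of $a$, and
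\begin{equation}\label{eq:gamma}
\gamma_{-a}=\gamma_a^{-1},\qquad\gamma_1\gamma_{ab}=(a,b)\gamma_a\gamma_b,\qquad(\gamma_t/\gamma_1)^2=(t,-1).
\end{equation}
The index $\gamma_V$ is multiplicative in orthogonal sums. The product of the local indices of a global form is $1$.

Let $\widetilde G$ be the metaplectic double cover of $G(F)$, which is split if $F=\CC$. Let $\nn(b)$ and $\nb(b)$ be the canonical lifts of the upper and lower unipotent matrices. Put
\[
w:=\nn(1)\nb(-1)\nn(1),\qquad \mm(t):=\nn(t)\nb(-1/t)\nn(t)w^{-1},
\]
so that $\mm(t)$ lifts $\mathrm{diag}(t,t^{-1})$. The element $\mm(-1)=w^{-2}$ is central, and
\begin{equation}\label{eq:rel}
\begin{gathered}
\mm(t)\mm(t')=(t,t')\mm(tt'),\qquad w\mm(t)w^{-1}=\mm(1/t),\\
w^{-1}\nn(b)w=\nb(-b)=\nn(-1/b)\mm(1/b)w\nn(-1/b).
\end{gathered}
\end{equation}
The Weil representation of $\widetilde G$ on $\cS(V(F))$ is given by
\[
\omega_V(\nn(b))\phi(x)=\psi(bQ(x))\phi(x),\qquad\omega_V(\mm(t))\phi(x)=\chi_V(t)|t|^{n/2}\phi(tx),
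\]
\[
\omega_V(w)\phi(x)=\gamma_V\int_{V(F)}\phi(y)\psi(\langle x,y\rangle)\,dy .
\]
It is genuine exactly when $n$ is odd. We write $\omega_a$ for $\omega_{\langle a\rangle}$. Its contragredient is $\omega_{-a}$.

For $\phi\in\cS(V'(F)\oplus\HH(F))$ put $\phi^\flat(\eta,u_1,u_2):=\int_F\phi(\eta,u_1,z)\psi(u_2z)dz$. Checking on generators gives
\begin{equation}\label{eq:flat}
(\omega_{V'\oplus\HH}(g)\phi)^\flat(\eta,p)=\omega_{V'}(g)\phi^\flat(\eta,pg)\qquad(p\in F^2),
\end{equation}
where $\omega_{V'}$ acts in the first variable.

\section{Fourier theory on the metaplectic plane}\label{sec:Y}

Let $Y:=N(F)\backslash\widetilde G$. The map $p(g):=(0,1)g$ makes $Y$ a double cover of $F^2-\{0\}$. We write $g\Phi$ for the right translate of a function $\Phi$ on $Y$. Functions on $Y$ are taken to be genuine when $j=2$, and pulled back from $F^2-\{0\}$ when $j=1$. Let $\cS_j^\circ$ be the space of such functions that are Schwartz on $Y$. Thus they have compact support, or decrease rapidly with all derivatives as $|p|^{\pm1}\to\infty$.

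Let $\mathcal A$ be the space of continuous $\Phi$ with $|\Phi(g)|\ll_A|p(g)|^{-1/2}(1+|p(g)|)^{-A}$ for all $A$. For $\Phi\in\mathcal A$ put $R\Phi(g):=\int_F\Phi(w^{-1}\nn(b)g)db$. Since $p(w^{-1}\nn(b)\mm(t))=(t,b/t)$, we have
\begin{equation}\label{eq:Rbound}
R|\Phi|(\mm(t)k)\ll_A|t|(1+|t|)^{-A}.
\end{equation}
Define
\[
\beta_\Phi(g,u):=|u|^{-j}R\Phi(\mm(u^j)g),\qquad\cF_Y\Phi(g):=|j|^{1/2}\int_F\beta_\Phi(g,u)\psi(ju)\,du .
\]
By \eqref{eq:Rbound}, $\int_F|\beta_\Phi(g,u)|du\ll|p(g)|^{(1-j)/2}$. The operator $\cF_Y$ commutes with right translations, and changes of variables give
\begin{gather}
|z|^{j-1}\cF_Y\Phi(\mm(z^{-j})g)=|j|^{1/2}\int_F\beta_\Phi(g,u)\psi(juz)\,du,\label{eq:FYline}\\
\cF_Y\big(\Phi(\mm(t)\,\cdot)\big)=|t|^2(\cF_Y\Phi)(\mm(1/t)\,\cdot).\label{eq:FYscale}
\end{gather}
We set
\[
\cS_j:=\cS_j^\circ+\cF_Y(\cS_j^\circ).
\]
In the archimedean case it carries the quotient topology from $\cS_j^\circ\oplus\cS_j^\circ$, and is a smooth representation of moderate growth.

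Suppose $j=1$. Then $\cF_Y\Phi(u_1,u_2)=\int_{F^2}\Phi(x_1,x_2)\psi(x_1u_2-x_2u_1)dx$ is the symplectic Fourier transform, and $\cS_1=\cS(F^2)$. For the last equality we need, given $\Phi\in\cS(F^2)$, a Schwartz function with the same jet at $0$ as $\Phi$ whose Fourier transform has zero jet. This is clear for nonarchimedean $F$. For archimedean $F$, the derivatives at $0$ and the moments are linearly independent functionals, and each continuous seminorm bounds only a finite-dimensional subspace of their span. By Eidelheit's theorem \cite[Theorem 26.27]{MV}, such functionals can be given arbitrary values.

From here until Lemma \ref{lem:Mellin} we take $j=2$. For $\Phi\in\mathcal A$ and $a,t\in F^\times$ put
\[
\cW_a\Phi(t):=\gamma_{at}|2at|^{1/2}\int_F\Phi(\mm(1/t)w\nn(x))\psi(ax)\,dx .
\]

\begin{lem}\label{lem:S0}
Let $\Phi\in\cS_2^\circ$. Then $\beta_\Phi(g,\cdot)$ extends to an element of $\cS(F)$, and $\cW_a\Phi\in\cS(F^\times)$. These functions are continuous in $\Phi$, and stay in bounded sets when $g$ and $a$ stay in compact sets.
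\end{lem}

\begin{proof}
By \eqref{eq:rel}, for $ty\ne0$,
\begin{equation}\label{eq:charts}
\Phi(\mm(1/t)w^{-1}\nn(y/t))=(t,-y)\,\Phi(\mm(1/y)\nb(t/y)),
\end{equation}
and $R\Phi(\mm(t))$ is $|t|$ times the integral of \eqref{eq:charts} over $y$. For $t=u^2$ the symbol is trivial. The two sides then define a single function $\Phi^*(u,y)$ on $F^2-\{0\}$, which is the pullback of $\Phi$ under a smooth lift of $(u,y)\mapsto(u^2,y)$. Hence $\Phi^*$ extends by zero to a Schwartz function on $F^2$, and $\beta_\Phi(1,u)=\int_F\Phi^*(u,y)dy$ is Schwartz. Translating $\Phi$ gives the claim for all $g$.

Next let $t=t_0u^2$, with $t_0$ in a finite set of representatives for the square classes, and put $\Phi_1:=\Phi(\mm(1/t_0)w^2\,\cdot)$. The integral in $\cW_a\Phi(t)$ equals $|u|^{-2}\int_F\Phi_1^*(u,y)\psi(ay/u^2)dy$, which is a Schwartz function of $u\in F^\times$.
\end{proof}

The next lemma says that $\cF_Y$ acts on each Whittaker transform as an ordinary Fourier transform. After a Mellin transform it becomes the formula for the metaplectic local coefficient, for which see Szpruch \cite{Szp}. We give a direct proof.

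\begin{lem}\label{lem:Whit}
Let $\Phi\in\mathcal A$, and suppose that $\cW_a\Phi(r)\ll(1+|r|)^{-2}$, locally uniformly in $a\in F^\times$. Then for each $t\in F^\times$,
\begin{equation}\label{eq:WF}
\cW_a\cF_Y\Phi(t)=\gamma_a|a|^{-1/2}\int_F\cW_a\Phi(r)\psi(-tr/a)\,dr
\end{equation}
as distributions in $a\in F^\times$.
\end{lem}

\begin{proof}
Put $\Psi(r,x):=\Phi(\mm(1/r)w\nn(x))$ and $P_a(r):=\int_F\Psi(r,x)\psi(ax)dx$. By \eqref{eq:rel} and the substitution $b=tr$,
\begin{align*}
R\Phi(\mm(1/t)w\nn(x))&=|t|^{-2}\int_F\Phi\big(\mm(t)\mm(1/b)w\nn(x-1/b)\big)db\\
&=|t|^{-1}\int_F(t,-r)\Psi\Big(r,x-\frac1{tr}\Big)dr .
\end{align*}
Let $\vartheta\in C_c^\infty(F^\times)$. We have $\Psi(r,x)\ll|r|^{-1/2}(1+|r|)^{-2}$ uniformly in $x$. Replacing $t$ by $t/u^2$ and applying Fubini's theorem, we get
\[
\int_F\beta_\Phi(\mm(1/t)w\nn(x),u)\hat\vartheta(x)\,dx=|t|^{-1}\iint\vartheta(a)(t,-r)P_a(r)\psi\Big(\frac{au^2}{tr}\Big)dr\,da .
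\]
The right side converges absolutely by hypothesis. Multiply by $|2|^{1/2}\nu(\tau u)\psi(2u)$ and integrate over $u$. By \eqref{eq:Gauss},
\[
\int_F\nu(\tau u)\psi\Big(\frac{au^2}{tr}+2u\Big)du=\gamma_{atr}\Big|\frac{tr}{2a}\Big|^{1/2}\int_F\sigma(z)\psi\big(-(1+\tau z)^2tr/a\big)dz .
\]
Dominated convergence now applies on both sides as $\tau\to0$, and gives
\[
\int_F\cF_Y\Phi(\mm(1/t)w\nn(x))\hat\vartheta(x)\,dx=\iint\vartheta(a)|at|^{-1/2}(t,-r)\gamma_{atr}|r|^{1/2}P_a(r)\psi(-tr/a)\,dr\,da .
\]
This is \eqref{eq:WF}, because $\gamma_{at}\gamma_{atr}\gamma_{ar}^{-1}(t,-r)=\gamma_a$ by \eqref{eq:gamma}.
\end{proof}

\begin{prop}\label{prop:Y}
Let $\Phi\in\cS_2$.
\begin{enumerate}
\item We have $\Phi\in\mathcal A$, and $\alpha_\Phi(g,u):=|u|\Phi(\mm(u^{-2})g)$ extends to a Schwartz function of $u\in F$.
\item Each $\cW_a\Phi$ extends to an element of $\cS(F)$, and \eqref{eq:WF} holds pointwise. Moreover $\cF_Y^2\Phi=\Phi(\mm(-1)\,\cdot)$, so $\cF_Y$ is an automorphism of $\cS_2$.
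\item The function $\partial_a\Phi(y):=\cW_{ay^2}\Phi(0)$ extends to an even element of $\cS(F)$. The map $\partial_a$ vanishes on $\cS_2^\circ$, and $\partial_a(g\Phi)=\omega_{-a}(g)\partial_a\Phi$.
\item We have $\displaystyle\alpha_\Phi(g,0)=\frac12\sum_{a\in F^\times/F^{\times2}}\omega_{-a}(g)\partial_a\Phi(0)$.
\end{enumerate}
All these maps are continuous in $\Phi$.
\end{prop}

\begin{proof}
Part (1) follows from Lemma \ref{lem:S0} and \eqref{eq:FYline}.

For (2), take $\Phi\in\cS_2^\circ$. Lemma \ref{lem:Whit} applies to $\Phi$. Both sides of \eqref{eq:WF} are continuous in $a$, so they agree pointwise, and $\cW_a\cF_Y\Phi\in\cS(F)$. Hence the lemma applies to $\cF_Y\Phi$ too. With \eqref{eq:gamma} it gives
\[
\cW_a\cF_Y^2\Phi(t)=\gamma_a^2\,\cW_a\Phi(-t)=\cW_a\big(\Phi(\mm(-1)\,\cdot)\big)(t)
\]
as distributions on $F^\times$. So the difference of $\cF_Y^2\Phi$ and $\Phi(\mm(-1)\,\cdot)$ at $\mm(1/t)w\nn(x)$ is a function of $x$ whose Fourier transform is supported at $0$. It tends to $0$ at infinity, so it vanishes. Translating $\Phi$, we get the identity on all of $Y$. Part (2) follows.

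Parts (3) and (4) are trivial on $\cS_2^\circ$, so it remains to treat $\cF_Y\Phi$ with $\Phi\in\cS_2^\circ$. By \eqref{eq:WF},
\begin{equation}\label{eq:partial}
\partial_a\cF_Y\Phi(y)=\gamma_a|2|^{1/2}\iint\gamma_{ar}|r|^{1/2}\Phi(\mm(1/r)w\nn(x))\psi(axy^2)\,dx\,dr .
\end{equation}
The measure $|r|\,dr\,dx$ is the invariant measure $dp$ on $F^2$. Thus the integral converges absolutely, and defines a bounded continuous even function on $F$. For $\phi\in\cS(F)$, the formulae for $\omega_a$ give
\[
\int_F\partial_a\cF_Y\Phi(y)\phi(y)\,dy=\gamma_a|a|^{-1/2}\int_{F^2}\Phi(g)\,\omega_a(g)\phi(0)\,dp(g).
\]
Hence $\Phi\mapsto\partial_a\cF_Y\Phi$ intertwines right translation with the action of $\omega_{-a}$ on tempered distributions. If $F$ is nonarchimedean, the image is then fixed by open subgroups of $\nn(F)$ and $\nb(F)$, so it lies in $\cS(F)$. If $F$ is archimedean, it remains a bounded function after any product of the operators $y^2$, $\partial_y^2$ and their conjugates is applied, so again it lies in $\cS(F)$. This proves (3).

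By (3) it suffices to prove (4) for $g=1$. By \eqref{eq:gamma},
\[
\frac12\sum_a\gamma_a\gamma_{ar}=\frac12\gamma_1\gamma_r\sum_a(a,-r)=\frac{2}{|2|}\one_{F^{\times2}}(-r).
\]
Insert this in \eqref{eq:partial} at $y=0$ and substitute $r=-u^2$. Since $\mm(-u^{-2})w=\mm(u^{-2})w^{-1}$, we obtain
\[
|2|^{1/2}\iint|u|^2\Phi(\mm(u^{-2})w^{-1}\nn(x))\,dx\,du=|2|^{1/2}\int_F\beta_\Phi(1,u)\,du .
\]
By \eqref{eq:FYline} this is $\alpha_{\cF_Y\Phi}(1,0)$.
\end{proof}

Suppose that $F$ is nonarchimedean, $q$ is odd, and $\psi$ is unramified. Then $\nn(\OO)$ and $\nb(\OO)$ generate a copy of $K$ in $\widetilde G$. Let $b_Y$ be the genuine right $K$-invariant function on $Y$ for which $b_Y(\mm(1/y))=|y|^{-1/2}$ if $y$ has even valuation $\ge0$, and $b_Y(\mm(1/y))=0$ otherwise. For $j=1$ the basic function is $b_Y:=\one_{\OO^2}$.

\begin{lem}\label{lem:unr}
For $j=2$ we have $b_Y\in\cS_2$ and $\cF_Yb_Y=b_Y$. If $a$ is a unit, then $\cW_ab_Y=\partial_ab_Y=\one_\OO$. If $a$ has odd valuation, then $\partial_ab_Y=0$.
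\end{lem}

\begin{proof}
We compute $Rb_Y(\mm(t))$ from \eqref{eq:charts}, using the left side for $|y|\le|t|$ and the right side for $|y|>|t|$. If $t$ has odd valuation, the first range contributes $0$. So does the second, because $(t,\cdot)$ is nontrivial on $\OO^\times$. If $t=u^2$, the result is $0$ for $u\notin\OO$. For $|u|=q^{-k}\le1$ it gives
\[
\beta_{b_Y}(1,u)=q^{-k}+(1-q^{-1})\sum_{0\le i<k}q^{-i}=1.
\]
By \eqref{eq:FYline}, $\cF_Yb_Y=b_Y$.

Put $S\Phi:=\Phi(\mm(\varpi^2)\,\cdot)$. Then $\Phi_0:=(1-qS)b_Y$ lies in $\cS_2^\circ$, and $\cF_Y\Phi_0=(1-q^{-3}S^{-1})b_Y$ by \eqref{eq:FYscale}. Hence $(1-q^{-2})b_Y=\Phi_0+qS\cF_Y\Phi_0\in\cS_2$.

Let $a$ be a unit. The function $\cW_ab_Y$ is supported in $\OO$, so by \eqref{eq:WF} it is also $\OO$-periodic. As $\cW_ab_Y(1)=1$, it equals $\one_\OO$. Finally, $\partial_ab_Y$ is fixed by $K$ under $\omega_{-a}$. Invariance under $\nn(\OO)$ and $w$ forces it to be a multiple of $\one_\OO$ if $a$ is a unit, and to be $0$ if $a$ has odd valuation. In the first case $\partial_ab_Y(1)=\cW_ab_Y(0)=1$.
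\end{proof}

We now treat both parities together. Let $\mathfrak U$ consist of the zero space if $j=1$, and of the spaces $\langle-a\rangle$ with $a\in F^\times/F^{\times2}$ if $j=2$. Define $\partial_U:\cS_j\to\cS(U(F))$ by $\partial_0\Phi:=\Phi(0)$ and $\partial_{\langle-a\rangle}:=\partial_a$. Let $V$ have the parity of $j$. For a quadratic character $\chi$ put
\[
M(\Phi,s,\chi):=\int_{F^\times}\chi(y)\chi_V(y)|y|^{s+\frac{j-1}2}\Phi(\mm(1/y))\,d^\times y,\qquad
L_V(s,\chi):=\begin{cases}L(s,\chi\chi_V)&j=1,\\ \zeta(2s)&j=2.\end{cases}
\]

\begin{lem}\label{lem:Mellin}
For $\Phi\in\cS_j$, the quotient $M(\Phi,s,\chi)/L_V(s,\chi)$ is entire, and it is $1$ for unramified data. If $\chi=\chi_{V\oplus U}$ with $U\in\mathfrak U$, its value at $s=0$ is $\rho\,\partial_U\Phi(0)$.
\end{lem}

\begin{proof}
For $j=1$ this is Tate's theory. For $j=2$, splitting $F^\times$ into square classes gives
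\[
M(\Phi,s,\chi)=\frac{|2|}2\sum_{y\in F^\times/F^{\times2}}\chi(y)\chi_V(y)|y|^{s+1/2}Z\big(\alpha_\Phi(\mm(1/y),\cdot),2s,1\big).
\]
This proves the first assertion, and the unramified value is immediate. By Proposition \ref{prop:Y}(4), the value of the quotient at $s=0$ is
\[
\rho\,\frac{|2|}4\sum_{U'\in\mathfrak U}\partial_{U'}\Phi(0)\sum_{y\in F^\times/F^{\times2}}\chi(y)\chi_{V\oplus U'}(y).
\]
The inner sum is $4/|2|$ for $U'=U$, and $0$ otherwise.
\end{proof}

\section{Fourier theory on $X$ via theta lift}\label{sec:X}

Let $V$ be a quadratic space over $F$ of any dimension $n$, with $j$ and $\lambda$ defined as before. Put $\widetilde\cS_V:=\cS(V(F))\hat\otimes\cS_j$. For $\varphi=\phi\otimes\Phi$ and $x\in X^\circ(F)$, define
\[
I\varphi(x):=\int_{N(F)\backslash G(F)}\omega_V(g)\phi(x)\,\Phi(g)\,dg .
\]
The integrand is not genuine, so this makes sense. For even $n$ it is the integral introduced by Getz \cite{Getz}. By the Iwasawa decomposition,
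\begin{equation}\label{eq:Iwa}
\begin{gathered}
I\varphi(x)=\int_{F^\times}\varphi^\natural(x/y,y)|y|^{-\lambda}d^\times y,\\
\varphi^\natural(x,y):=\chi_V(y)|y|^{\frac{j-1}2}\int_K\omega_V(k)\phi(x)\Phi(\mm(1/y)k)\,dk .
\end{gathered}
\end{equation}
The function $\varphi^\natural$ is Schwartz in $x$, and bounded and rapidly decreasing in $y$. So $I\varphi$ is the restriction of a smooth function on $V(F)-\{0\}$ that is Schwartz away from the origin. For $n\ge3$ it is $O(|x|^{-\lambda-\epsilon})$ near the origin, and therefore lies in $L^1(\mu)\cap L^2(\mu)$. For unramified data, \eqref{eq:Iwa} gives $I(\one_{V(\OO)}\otimes b_Y)=b_V$.

Following \cite{Hsu}, we define $\cS(X_\HH(F)):=I(\widetilde\cS_\HH)$. In the archimedean case, the image of $I$ is always given the quotient topology.

\begin{prop}\label{prop:FX}
Let $V$ be isotropic with $n\ge3$. Then $I(\widetilde\cS_V)$ is the space $\cS(X(F))$ of \eqref{eq:SX}, and
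\[
\cF_X\circ I=I\circ(1\otimes\cF_Y).
\]
The outer integral in \eqref{eq:FX} converges absolutely for $n\ge5$. In general it is the limit as $\tau\to0$ of the integral with the factor $\nu(\tau u)$ inserted. The operator $\cF_X$ is unitary. We have $\cF_X^2f=f$ for even $n$, and $\cF_X^2f(x)=\gamma_V^2f(-x)$ for odd $n$.
\end{prop}

\begin{proof}
Let $f=I(\phi\otimes\Phi)$, and put $\cG f(x):=\int f(y)\psi(\langle x,y\rangle)d\mu(y)$. Fix $x\in X^\circ(F)$, and let $\Lambda(g):=\omega_V(g)\phi(x)$. By \eqref{eq:Rbound},
\begin{equation}\label{eq:Gbound}
\int_{N\backslash G}|\Lambda(g)|\,R|\Phi|(g)\,dg\ll\int_{F^\times}|t|^{n/2-1}(1+|tx|)^{-A}d^\times t\ll|x|^{1-n/2}.
\end{equation}
We may therefore unfold. Using \eqref{eq:Leray}, we find
\[
\int_{N\backslash G}\Lambda\cdot R\Phi\,dg=\int_G\Lambda(wg)\Phi(g)\,dg=\int_{N\backslash G}\Phi(g)\int_F\Lambda(w\nn(b)g)\,db\,dg=\gamma_V\cG f(x).
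\]
In the last step the integrals over $N\backslash G$ and $X^\circ(F)$ were interchanged. This is allowed, since the bound $f\in L^1(\mu)$ was obtained with absolute values inside the integral defining $I$. Translating $g$ by $\mm(u^j)$ now gives
\[
\int_{N\backslash G}\Lambda(g)\beta_\Phi(g,u)\,dg=\gamma_V\chi_V(u^j)|u|^{j(1-n/2)}\cG f(u^{-j}x).
\]
Multiply by $|j|^{1/2}\nu(\tau u)\psi(ju)$ and integrate over $u$. The double integral converges absolutely, since $\beta_\Phi(\mm(t)k,u)\ll|t|$. On the right we get the cut-off version $\cF_X^\tau f(x)$ of \eqref{eq:FX}. On the left, by \eqref{eq:FYline}, we get $I(\phi\otimes\Phi^\tau)(x)$, where
\[
\Phi^\tau(g):=\int_F\sigma(z)|1+\tau z|^{j-1}\cF_Y\Phi\big(\mm((1+\tau z)^{-j})g\big)dz .
\]
For small $\tau$, therefore, $\cF_X^\tau f$ is an average of dilates of $I(\phi\otimes\cF_Y\Phi)$ by scalars close to $1$. It converges to this function pointwise and in $L^2$. For $n\ge5$ no cutoff is needed, because $\int|\beta_\Phi(\mm(t)k,u)|du\ll|t|^{(j-1)/2}$ and $\lambda>0$. This proves $\cF_X\circ I=I\circ(1\otimes\cF_Y)$. The formula for $\cF_X^2$ follows from that for $\cF_Y^2$.

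If $\Phi\in\cS_j^\circ$, the integral \eqref{eq:Iwa} converges in $\cS(V(F))$. Conversely, every $\phi\in\cS(V(F))$ is a finite sum of vectors $\omega_V(h)\phi'$ with $h\in C_c^\infty(\widetilde G)$ \cite{DM}. The restriction of such a vector to $X^\circ(F)$ is $I(\phi'\otimes\Phi)$, where $\Phi\in\cS_j^\circ$ is obtained by integrating $h$ over $N$. Thus $I(\cS(V(F))\hat\otimes\cS_j^\circ)=\cS(V(F))|_{X^\circ(F)}$, and the image of $I$ is \eqref{eq:SX}.

Finally let $f,f'\in\cS(X(F))$. By \eqref{eq:Gbound}, $\cG f(x)\ll|x|^{1-n/2}$, and $|x|^{1-n/2}f'(x)$ is integrable. Fubini's theorem gives $\int\cF^\tau_Xf\cdot f'\,d\mu=\int f\cdot\cF^\tau_Xf'\,d\mu$, so the same holds for $\cF_X$. Conjugating \eqref{eq:FX} and using $\chi_V(-1)=\gamma_V^{-2}$ gives $\overline{\cF_Xf}=\cF_X^{-1}\bar f$. In particular \eqref{eq:SX} is stable under conjugation, and $\cF_X$ is unitary.
\end{proof}

Let $V=V'\oplus\HH$, $U\in\mathfrak U$ and $W:=V'\oplus U$, so that $V\oplus U=W\oplus\HH$. Define
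\[
\tilde d_W:\widetilde\cS_V\longrightarrow\widetilde\cS_W=\cS(W(F)\oplus F^2),\qquad\phi\otimes\Phi\longmapsto(\phi\otimes\partial_U\Phi)^\flat .
\]
The even case of the next result extends \cite[Lemma 4.3]{Hsu}.

\begin{prop}\label{prop:d}
Suppose that $W$ is isotropic. The limits \eqref{eq:deven} and \eqref{eq:dodd} exist for all $f\in\cS(X(F))$, and $d_W\circ I=I\circ\tilde d_W$. In particular $d_W$ maps $\cS(X_V(F))$ continuously to $\cS(X_W(F))$, and it vanishes on $\cS(V(F))|_{X^\circ(F)}$.
\end{prop}

\begin{proof}
Let $f=I(\phi\otimes\Phi)$. For $\eta\in V'(F)-\{0\}$ put $\Lambda_\eta(g):=(\omega_V(g)\phi)^\flat(\eta,0,1)$. By \eqref{eq:flat}, $\Lambda_\eta(\nn(b)g)=\psi(bQ(\eta))\Lambda_\eta(g)$, and
\[
\Lambda_\eta(\mm(t)k)=\chi_V(t)|t|^{n/2-1}(\omega_V(k)\phi)^\flat(t\eta,0,1/t).
\]
This is rapidly decreasing as $|t|^{\pm1}\to\infty$, and compactly supported in $t$ if $F$ is nonarchimedean.

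Suppose that $n$ is even and $Q(\eta)=0$. We have $\int_F\omega_V(g)\phi(t\eta,0,tz)\psi(z)dz=\chi_V(t)|t|^{-n/2}\Lambda_\eta(\mm(t)g)$. Integrating against $\Phi$ gives
\[
\chi_W(t)|t|^\lambda\int_Ff(t\eta,0,tz)\psi(z)\,dz=\int_{N\backslash G}\Lambda_\eta(g)\Phi(t\,p(g))\,dg .
\]
As $t\to0$ this tends to $\Phi(0)\int\Lambda_\eta\,dg=I\tilde d_W(\phi\otimes\Phi)(\eta)$.

Suppose that $n$ is odd, $U=\langle-a\rangle$, and $Q(\eta)=ay^2\ne0$. By \eqref{eq:flat},
\[
\Lambda_\eta(\mm(1/t)w^{-1}\nn(b))=\gamma_V^{-1}\chi_V(t)|t|^{1-n/2}\int_{V'(F)}\phi^\flat(z,t,tb)\psi\big(bQ(z)-\langle z,\eta\rangle/t\big)dz .
\]
Integrate over $b$ by Fourier inversion, and replace $z$ by $tz$. The result is
\[
\int_F\Lambda_\eta(\mm(1/t)w^{-1}\nn(b))\,db=\gamma_V^{-1}\chi_V(t)|t|^{n/2-2}\int_{V'(F)}\phi(tz,t,-tQ(z))\psi(-\langle z,\eta\rangle)\,dz .
\]
Apply this to $\omega_V(g)\phi$ and integrate against $\Phi(g)$. We have $w\mm(1/t)^{-1}=(t,-1)\mm(1/t)w$ and $\chi_V(t)^2=(t,-1)$. Hence the integral in \eqref{eq:dodd} equals
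\[
\gamma_V\chi_V(t)|t|^{2-n/2}\int_G\Lambda_\eta(g)\Phi(\mm(1/t)wg)\,dg,
\]
which converges absolutely by \eqref{eq:Rbound}. Integrating over $N$ first, and using $\gamma_V\chi_V(t)\gamma_{at}^{-1}=\gamma_W\chi_W(t)$, we rewrite it as
\[
\gamma_W\chi_W(t)|2Q(\eta)|^{-1/2}|t|^{-\lambda}\int_{N\backslash G}\Lambda_\eta(g)\,\cW_{ay^2}(g\Phi)(t)\,dg .
\]
By Proposition \ref{prop:Y}, $\cW_{ay^2}(g\Phi)(t)$ has moderate growth in $g$, uniformly in $t$, and tends to $\omega_{-a}(g)\partial_a\Phi(y)$ as $t\to0$. By dominated convergence, \eqref{eq:dodd} equals $I\tilde d_W(\phi\otimes\Phi)(\eta,y)$. The points with $y\neq0$ are dense in $X_W^\circ(F)$, so this determines $I\tilde d_W(\phi\otimes\Phi)$.

The last assertion holds because $\partial_U$ vanishes on $\cS_j^\circ$.
\end{proof}

\section{Poisson summation formulae}\label{sec:global}

We return to the global field $E$. The spaces $\cS_j(\A)$ and $\widetilde\cS_V(\A)$ are formed with respect to $b_Y$ and $\one_{V(\OO)}\otimes b_Y$. By Lemma \ref{lem:unr}, the maps $\cF_Y$, $\cW_a$, $\partial_U$, $I$ and $\tilde d_W$ have adelic versions, for $a\in E^\times$ and for $U$, $W$ defined over $E$. Now $\mathfrak U$ denotes the global family. For a given $\Phi$, the function $\partial_a\Phi$ vanishes unless $a$ has even valuation outside a fixed finite set of places. So $\partial_U\Phi=0$ for all but finitely many $U\in\mathfrak U$.

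The group $G(E)$ lifts to $\widetilde G(\A)$, and the theta function $\theta_V(g,\phi):=\sum_{\xi\in V(E)}\omega_V(g)\phi(\xi)$ is left $G(E)$-invariant. Put
\[
h(g):=\prod_v|p(g_v)|_v^{-1},\qquad\hgt(g):=\sup_{\delta\in G(E)}h(\delta g).
\]
If $\delta$ is not upper triangular, then $p(g)$ and $p(\delta g)$ have determinant in $E^\times$, so $h(g)h(\delta g)\le1$. Hence $h\le\hgt\le\max(h,h^{-1})$, and $\hgt=h$ wherever $h\ge1$. By reduction theory $\hgt$ is bounded below. For all large $A$ we have
\begin{equation}\label{eq:est}
\sum_{\xi\in V(E)-\{0\}}|\omega_V(g)\phi(\xi)|\ll_Ah(g)^{-A},\qquad\int_{N(\A)\backslash G(\A)}|\Phi(g)|h(g)^{-A}dg<\infty .
\end{equation}
The first bound is standard, and shows that $\theta_V$ is bounded by a power of $\hgt$. The second holds because $|\Phi(g)|$ is at most $h(g)^{(j-1)/2}$ times a rapidly decreasing function of $p(g)\in\A^2$.

\subsection{The formula on $Y$}
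For $\Phi\in\cS_j(\A)$ define
\[
\cE(g,\Phi):=\sum_{\delta\in N(E)\backslash G(E)}\Phi(\delta g)+\frac1j\sum_{U\in\mathfrak U}\theta_U(g,\partial_U\Phi).
\]
By the majorization just mentioned, the first sum converges absolutely and locally uniformly.

\begin{thm}\label{thm:PSY}
We have $\cE(g,\Phi)=\cE(g,\cF_Y\Phi)$.
\end{thm}

\begin{proof}
For $j=1$ we have $\cE(g,\Phi)=\sum_{x\in E^2}\Phi(xg)$, and the claim is classical. Let $j=2$ and $a\in E^\times$. We compute $\int_{E\backslash\A}\cE(\nn(x),\Phi)\psi(ax)dx$. By the Bruhat decomposition and the product formulae, the first sum contributes $\sum_{t\in E^\times}\cW_a\Phi(t)$. In the second sum only $U=\langle-a\rangle$ contributes, through the points $y=\pm1$. It gives $\partial_a\Phi(1)=\cW_a\Phi(0)$. The Fourier coefficient is therefore
\[
\sum_{t\in E}\cW_a\Phi(t).
\]
By \eqref{eq:WF} and Poisson summation on $\A$, it is unchanged when $\Phi$ is replaced by $\cF_Y\Phi$.

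Applying this to all translates of $\Phi$, we see that $D(g):=\cE(g,\Phi)-\cE(g,\cF_Y\Phi)$ is left invariant under $\nn(\A)$. It is also left invariant under $w\in G(E)$, hence under $\nb(\A)$, and hence under $\mm(t)$ for all $t\in\A^\times$. By \eqref{eq:rel} it is then invariant under the kernel of the covering. Since $D$ is genuine, $D=0$.
\end{proof}

The fact that the Fourier coefficients of Eisenstein series of half-integral weight are quadratic $L$-functions is classical; see for instance \cite{GH}. The proof above applies Tate's argument to each of them.

\subsection{Regularized theta integrals}
Let $V$ be any quadratic space over $E$, possibly anisotropic or zero. Put $[G]:=G(E)\backslash G(\A)$. For $\varphi=\phi\otimes\Phi\in\widetilde\cS_V(\A)$ and $\mathrm{Re}(s)$ large, let
\[
\cK_V(\varphi,s):=\int_{[G]}\theta_V(g,\phi)\cE(g,\Phi)\hgt(g)^{-s}dg,\qquad\cJ_V(\phi,s):=\int_{[G]}\theta_V(g,\phi)\hgt(g)^{-s}dg .
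\]
The second is defined for even $n$ only. The factor $\hgt^{-s}$ takes the place of the truncation used in \cite{Getz}. We write $\cK_V(\varphi)$ and $\cJ_V(\phi)$ for the constant terms at $s=0$, and put
\begin{equation}\label{eq:ctilde}
\tilde c_V(\varphi):=\CT_{s=0}\int_{\A^\times}\varphi^\natural(0,y)|y|^{s-\lambda}d^\times y .
\end{equation}
The last integral is meromorphic by Lemma \ref{lem:Mellin}.

\begin{prop}\label{prop:unfold}
The functions $\cK_V(\varphi,s)$ and $\cJ_V(\phi,s)$ continue meromorphically to $\CC$, and
\begin{equation}\label{eq:unfold}
\cK_V(\varphi)=\sum_{\xi\in X^\circ(E)}I\varphi(\xi)+\tilde c_V(\varphi)+\frac1j\sum_{U\in\mathfrak U}\cJ_{V\oplus U}(\phi\otimes\partial_U\Phi).
\end{equation}
The sum over $\xi$ converges absolutely. Moreover $\cK_V\circ(1\otimes\cF_Y)=\cK_V$, and for even $n$ we have $\cJ_{V\oplus\HH}(\phi)=\cK_V(\phi^\flat)$.
\end{prop}

\begin{proof}
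By \eqref{eq:est}, for $\mathrm{Re}(s)$ large the first sum in $\cE$ unfolds to the absolutely convergent integral
\[
T(\varphi,s):=\int_{N(E)\backslash G(\A)}\theta_V(g,\phi)\Phi(g)\hgt(g)^{-s}dg .
\]
Replace $\hgt^{-s}$ by $h^{-s}$. The error is an integral over $\{h<1\}$, where $\theta_V$ and $\hgt^{\pm1}$ are bounded by powers of $h^{-1}$. By \eqref{eq:est} the error is entire, and it vanishes at $s=0$.

After the replacement, integration over $N(E)\backslash N(\A)$ leaves only the terms $\xi\in X(E)$ of $\theta_V$. By \eqref{eq:est} the nonzero $\xi$ contribute an entire function, whose value at $0$ is the absolutely convergent sum $\sum I\varphi(\xi)$. The term $\xi=0$ is the integral in \eqref{eq:ctilde}. Thus $T(\varphi,s)$ is meromorphic, and its constant term is the sum of the first two terms of \eqref{eq:unfold}.

For even $n$, Theorem \ref{thm:PSY} gives
\begin{equation}\label{eq:J}
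\big(\Phi(0)-\cF_Y\Phi(0)\big)\cJ_V(\phi,s)=T(\phi\otimes\cF_Y\Phi,s)-T(\phi\otimes\Phi,s).
\end{equation}
So $\cJ_V(\phi,s)$ is meromorphic. The continuation of $\cK_V$ and the formula \eqref{eq:unfold} follow, for both parities. The invariance of $\cK_V$ is Theorem \ref{thm:PSY}. The last identity follows from \eqref{eq:flat} and Poisson summation in the last variable.
\end{proof}

\begin{lem}\label{lem:aniso}
Let $V\ne0$ be anisotropic of even dimension.
\begin{enumerate}
\item Suppose that $n=4$ and $\chi_V=1$. Then there are at least two places $v$ at which $\int_{K_v}\omega_V(k)\phi(0)dk=0$ for all $\phi\in\cS(V(E_v))$. Moreover $\tilde c_V=0$.
\item In all cases $\cJ_V=0$, and hence $\cK_V=\tilde c_V$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $Q$ is similar to the norm form of a quaternion division algebra, so it is anisotropic at two places at least. Let $v$ be such a place. The function $g\mapsto\omega_V(g)\phi(0)$ transforms on the left by the modulus character of the Borel subgroup. Its integral over $K_v$ is therefore a $G(E_v)$-invariant tempered distribution. Invariance under $N$ forces this distribution to be supported at $0$, and invariance under $w$ forces the same for its Fourier transform. So it is zero. The integral in \eqref{eq:ctilde} is then $\zeta(s)$ times an entire function with a zero of order at least $2$ at $s=0$. Hence $\tilde c_V=0$.

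Under the hypotheses of (1), part (2) now follows from \eqref{eq:J}. Otherwise, choose $\Phi$ with $\Phi(0)=1$, and take constant terms in \eqref{eq:J} for the dilates $\Phi(t\,\cdot)$ with $t\in\A^\times$. This gives
\[
\big(1-|t|^{-2}\cF_Y\Phi(0)\big)\cJ_V(\phi)=\chi_V(t)\big(|t|^{-n/2}P_1(\log|t|)+|t|^{n/2-2}P_2(\log|t|)\big)
\]
for some polynomials $P_1,P_2$. Neither quasi-character on the right is trivial. By linear independence, $\cJ_V(\phi)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $V=V'\oplus\HH$ with $n\ge2$, let $\varphi=\phi\otimes\Phi\in\widetilde\cS_V(\A)$, and put $f:=I\varphi$. We extend the definition of $\mathfrak B(V)$ to $n=2$ by $\mathfrak B(\HH):=\{0\}$. Proposition \ref{prop:unfold} gives
\begin{equation}\label{eq:rec}
\cK_V(\varphi)=\sum_{\xi\in X^\circ(E)}f(\xi)+\tilde c_V(\varphi)+\frac1j\sum_{W\in\mathfrak B(V)}\cK_W(\tilde d_W\varphi).
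\end{equation}
It remains to express the functionals $\tilde c$ in terms of $f$.

For a quadratic Hecke character $\chi$, put
\[
\cZ(s_1,s_2,\chi):=\iint\varphi^\natural(te,y)\chi(ty)|t|^{s_1}|y|^{s_2}d^\times t\,d^\times y=\int_KZ\big(\omega_V(k)\phi(\,\cdot\,e),s_1,\chi\big)M(k\Phi,s_2,\chi)\,dk .
\]
By Lemma \ref{lem:Mellin}, this is $L(s_1,\chi)L_V(s_2,\chi)$ times a product of entire local factors, almost all equal to $1$. By \eqref{eq:Iwa},
\begin{equation}\label{eq:diag}
\int_{\A^\times}f(te)\chi(t)|t|^sd^\times t=\cZ(s,s-\lambda,\chi).
\end{equation}

\begin{lem}\label{lem:res}
\begin{enumerate}
\item Let $n\ge3$. If $\mathfrak B(V)$ contains a hyperbolic plane $W$, then $c_e(f;1,0)=\tilde c_V(\varphi)+j^{-1}\tilde c_W(\tilde d_W\varphi)$. Otherwise $c_e(f;1,0)=\tilde c_V(\varphi)$.
\item If $W\in\mathfrak B(V)$ is anisotropic or zero, then $c_e(f;\chi_W,\lambda)=j^{-1}\tilde c_W(\tilde d_W\varphi)$, and \eqref{eq:diag} with $\chi=\chi_W$ has at most a simple pole at $s=\lambda$.
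\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Tate} and \eqref{eq:ctilde},
\begin{equation}\label{eq:r1}
\CT_{s_2=-\lambda}\Res_{s_1=0}\cZ(s_1,s_2,1)=-\kappa\,\tilde c_V(\varphi).
\end{equation}
For $W=V'\oplus U$, let $\Xi(t):=\int_K\omega_{V\oplus U}(k)(\phi\otimes\partial_U\Phi)(te)dk$. We have $L_V(s,\chi_W)=\zeta(js)$, so Lemma \ref{lem:Mellin} gives
\[
\Res_{s_2=0}\cZ(s_1,s_2,\chi_W)=-\frac\kappa jZ(\Xi,s_1,\chi_W).
\]
On the other hand, $(\tilde d_W\varphi)^\natural(0,y)=\chi_W(y)\hat\Xi(y)$ by \eqref{eq:flat}, and the constant $\lambda$ attached to $W$ is $\lambda-1$. Therefore
\[
\tilde c_W(\tilde d_W\varphi)=\CT_{s=0}Z(\hat\Xi,s+1-\lambda,\chi_W)=\CT_{s=0}Z(\Xi,\lambda-s,\chi_W),
\]
and so
\begin{equation}\label{eq:r2}
\CT_{s_1=\lambda}\Res_{s_2=0}\cZ(s_1,s_2,\chi_W)=-\frac\kappa j\,\tilde c_W(\tilde d_W\varphi).
\end{equation}

If $z_1z_2P(z_1,z_2)$ is holomorphic near the origin, then
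\[
\Res_{z=0}P(z,z)=\CT_{z_2=0}\Res_{z_1=0}P+\CT_{z_1=0}\Res_{z_2=0}P .
\]
We apply this to \eqref{eq:diag}. In (1) the relevant point is $(s_1,s_2)=(0,-\lambda)$, with $\lambda\geq 0$. The function $L_V(s_2,1)$ has a pole there only if $\lambda=0$ and $\chi_W=1$ for some $W\in\mathfrak B(V)$, that is, only if $\mathfrak B(V)$ contains a hyperbolic plane. So (1) follows from \eqref{eq:r1} and \eqref{eq:r2}.

In (2) the point is $(\lambda,0)$, and \eqref{eq:r2} gives the claim unless $L(s_1,\chi_W)$ has a pole at $\lambda$. As $W$ is not a hyperbolic plane, this happens only if $\dim W=4$ and $\chi_W=1$. In that case $\tilde c_W=0$ by Lemma \ref{lem:aniso}. The local factor of $\cZ/(\zeta(s_1)\zeta(js_2))$ at $(1,0)$ is
\[
\rho_v\hat\Xi_v(0)=\rho_v\int_{K_v}\omega_W(k)\phi'(0)\,dk,\qquad\phi':=\tilde d_W\varphi_v(\,\cdot\,,0,0).
\]
By the same lemma it vanishes at two places at least. Hence \eqref{eq:diag} is holomorphic at $s=1$, and both sides of (2) are zero.
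\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\begin{equation}\label{eq:base}
\cK_\HH(\varphi)=\Theta_\HH(I\varphi)+\tilde c_\HH(\varphi).
\end{equation}
Put $\phi_0:=\varphi(\,\cdot\,,0,0)\in\cS(\HH(\A))$. The last term of \eqref{eq:rec} is
\[
\cJ_\HH(\phi_0)=\cK_0(\phi_0^\flat)=\tilde c_0(\phi_0^\flat)+\mathrm{vol}([G])\int_\A\phi_0(0,x)\,dx .
\]
Here $\tilde c_0(\phi_0^\flat)$ is the integral of $\phi_0^\flat$ over $N(\A)\backslash G(\A)$. It equals $C\int_{\A^2}\phi_0^\flat=C\int_\A\phi_0(x,0)dx$ for a constant $C$. Since $\cJ_\HH$ is invariant under exchanging the two coordinates, $C=\mathrm{vol}([G])$. By Lemma \ref{lem:res}(2) the first summand is $c_e(I\varphi;1,-1)$. By symmetry the second is $c_{e'}(I\varphi;1,-1)$. This proves \eqref{eq:base}.

We now prove by induction on $n\ge3$ that
\begin{equation}\label{eq:KTheta}
\cK_V(\varphi)=\Theta_V(I\varphi).
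\end{equation}
Every $W\in\mathfrak B(V)$ has even dimension, with $2\le\dim W<n$. Consider its term $j^{-1}\cK_W(\tilde d_W\varphi)$ in \eqref{eq:rec}.
\begin{itemize}
\item If $W$ is anisotropic, the term is $c_e(f;\chi_W,\lambda)$, by Lemmas \ref{lem:aniso} and \ref{lem:res}(2).
\item If $W$ is isotropic and $\dim W\ge4$, it is $j^{-1}\Theta_W(d_Wf)$, by induction and Proposition \ref{prop:d}.
\item If $W$ is a hyperbolic plane, it is $j^{-1}\Theta_W(d_Wf)+j^{-1}\tilde c_W(\tilde d_W\varphi)$, by \eqref{eq:base} and Proposition \ref{prop:d}.
\end{itemize}
By Lemma \ref{lem:res}(1), the extra summand in the last case combines with $\tilde c_V(\varphi)$ to give $c_e(f;1,0)$. This proves \eqref{eq:KTheta}, together with the assertions on convergence and finiteness.

The functional $\cK_V$ involves no choice of hyperbolic planes. By Propositions \ref{prop:FX} and \ref{prop:unfold}, every $f\in\cS(X(\A))$ has the form $I\varphi$, and
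\[
\Theta_V(\cF_Xf)=\cK_V((1\otimes\cF_Y)\varphi)=\cK_V(\varphi)=\Theta_V(f).
\]

Finally, suppose that $f_v$ vanishes near the origin. It is then the restriction of a Schwartz function on $V(E_v)$, so $d_Wf=0$ by Proposition \ref{prop:d}. Also, the factor of \eqref{eq:diag} at $v$ is entire. At each pair $(\chi,s_0)$ occurring in \eqref{eq:Theta}, the local function $L(s,\chi_v)L_V(s-\lambda,\chi_v)$ has a pole of order at least that of the global one. The only exception is the quaternary case of Lemma \ref{lem:res}(2), where the residue is always zero. Hence all the terms $c_e$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Eis}]
Put $f_t(x):=f(tx)$ and $\Sigma(f):=\sum_{\xi\in X^\circ(E)}f(\xi)$. Let $B_W(f)$ be the contribution of $W$ to \eqref{eq:Theta}. Since $\lambda>0$, the residues in \eqref{eq:Theta} are taken at simple poles. Together with \eqref{eq:deven} and \eqref{eq:dodd}, this gives
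\[
\Theta_V(f_t)=\Sigma(f_t)+c_e(f;1,0)+\sum_W\chi_W(t)|t|^{-\lambda}B_W(f).
\]
By \eqref{eq:FX}, $\cF_X(f_t)=|t|^{2-n}(\cF_Xf)_{1/t}$. By \eqref{eq:est}, $\Sigma(|f_t|)\ll_A|t|^{-A}$ for all large $A$. Write
\[
\mathrm{Eis}(f,s,\chi)=\int_{E^\times\backslash\A^\times}\Sigma(f_t)\chi(t)|t|^sd^\times t
\]
and apply Theorem \ref{thm:main} to $f_t$ in the range $|t|\le1$, as in Tate's thesis. The sums $\Sigma$ contribute entire functions. For quadratic $\chi$, the boundary terms of $f$ contribute $-\kappa\,c_e(f;1,0)/s$ if $\chi=1$, and $-\kappa B_W(f)/(s-\lambda)$ if $\chi=\chi_W$. Those of $\cF_Xf$ contribute poles only at $n-2$ and $n-2-\lambda$, both larger than $\lambda$. For general $\chi$ the same computation gives the meromorphic continuation.
\end{proof}

\end{document}
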